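# A smaller constant in the entropic sum–difference inequality, and the sharp growth rate for weighted sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sum–difference inequality for the entropic Ruzsa distance states that $d(X,-Y)\le 3\,d(X,Y)$. We lower the constant to $2e-3=2.436\ldots$ in every Polish locally compact abelian group. We also prove the geometric-mean bound
$$h(X-Y)-h(X+Y)\le\sqrt{3\,I(X;X+Y)\,I(Y;X+Y)}.$$
Finally, we determine, to leading order, the optimal constant in the inequality comparing $h(aX+bY)$ with $h(X+Y)$.

## 1. Introduction

Let $G$ be a Polish locally compact abelian group, and let $h$ denote entropy with respect to Haar measure. This covers Shannon entropy on countable groups and differential entropy on $\mathbb R^n$. Logarithms are natural unless a base is shown.

For independent $X,Y$ of finite entropy, the Ruzsa divergence and the Ruzsa distance are
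$$d_R(X\|Y)=h(X-Y)-h(X),\qquad d(X,Y)=h(X-Y)-\tfrac12h(X)-\tfrac12h(Y).$$

Throughout, $X$ and $Y$ are independent, and $h(X)$, $h(Y)$, $h(X+Y)$ are finite. We write
$$\alpha=h(X+Y)-h(X)=I(Y;X+Y),\qquad \beta=h(X+Y)-h(Y)=I(X;X+Y),$$
and $\rho=d(X,-Y)=(\alpha+\beta)/2$.

### Previous results

The **sum–difference inequality** is
$$h(X-Y)-h(X+Y)\le\alpha+\beta. \tag{1}$$
After replacing $Y$ by $-Y$, it reads $d(X,-Y)\le3d(X,Y)$, or equivalently
$$d_R(X\|-Y)\le2d_R(X\|Y)+d_R(Y\|X).$$

It is the entropy analogue of an inequality of Ruzsa for sets. Tao [12] proved it for discrete variables (see also [11]), and Kontoyiannis and Madiman [8] proved it on $\mathbb R$. Madiman and Kontoyiannis [10, Theorem 7] proved it for general $G$. A short proof is given in [9]. To my knowledge the constant 3 has not been improved, and it is still the constant used in recent work such as [2]. The constant 2 is known in the special case where $Y$ has the law of $X$ or of $-X$ [10, Corollary 3].

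The **weighted-sum inequality** is
$$h(aX+bY)-h(X+Y)\le\tau_{a,b}\,(\alpha+\beta),\qquad a,b\in\mathbb Z\setminus\{0\}. \tag{2}$$
It is due to Wu, Shamai and Verdú [13] in the discrete case, and parallels Bukh's bounds for sets [1]. It is stated for general $G$ in [10, Theorem 8], with
$$\tau_{a,b}=6(\lfloor\log|a|\rfloor+\lfloor\log|b|\rfloor+2).$$
For a single dilate of a discrete variable, Gowers, Green, Manners and Tao [4] give $h(X-aY)-h(X)\le(4+10\lfloor\log_2|a|\rfloor)\,d(X,Y)$. In the normalization of (2), its leading term is $5\log_2|a|$.

The Rogers–Shephard conjecture posed in [10] was recently settled in [6] and is not treated here.

### New results

**Theorem 1.** We have
$$h(X-Y)-h(X+Y)\le(e-2)(\alpha+\beta).$$
Equivalently, for all $X,Y$ of finite entropy,
$$d(X,-Y)\le(2e-3)\,d(X,Y),$$
that is,
$$d_R(X\|-Y)\le(e-1)\,d_R(X\|Y)+(e-2)\,d_R(Y\|X).$$

**Theorem 2.** We have
$$h(X-Y)-h(X+Y)\le\min\Big\{\sqrt{3\alpha\beta},\ \sqrt{2\alpha\beta}+\min(\alpha,\beta)\Big\}.$$

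Theorem 2 improves (1) by an unbounded factor as $\alpha/\beta$ tends to $0$ or $\infty$. In particular, if $\beta$ stays bounded and $h(X+Y)-h(X)\to0$, then $h(X-Y)-h(X)\to0$. This does not follow from (1).

**Theorem 3.** There is an absolute constant $C$ with the following property. Let $a,b$ be integers with $M=\max(|a|,|b|)\ge3$. Whenever $aX+bY$ has finite entropy,
$$h(aX+bY)-h(X+Y)\le\Big(1+\frac{C}{\log\log M}\Big)(\log_2M)\,(\alpha+\beta).$$
Conversely, any constant for which (2) holds on $\mathbb R$ satisfies $\tau_{a,b}\ge\log_2M-\frac12$.

Thus the optimal constant in (2) is $(1+o(1))\log_2\max(|a|,|b|)$.

### Method

Both Theorems 1 and 2 apply the Ruzsa triangle inequality through sums of many copies of $X$ or $Y$, and telescope the resulting bounds. For Theorem 1 we also run a dual version of this argument, with conditioning in place of addition. The two versions are linked by the fibring inequality of [5, 3].

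Theorem 3 combines a descent argument modelled on [3] with a digit expansion of the coefficients, as in [1, 13], but in a large base.

## 2. Preliminaries

### Labelled variables

A *labelled variable* is a $G$-valued random variable $A$ together with a random element $T_A$ of a standard Borel space, called its label. Ordinary variables have trivial labels. We use three conventions.

- Distinct terms in an expression are independent, labels included, unless they are explicitly built from common named copies. Thus $A+A$ is a sum of two independent copies. The sum of $n$ independent copies is written $A^{[n]}$.
- A sum carries the labels of all its terms. Every entropy and mutual information is conditioned on all the labels involved.
- We identify labelled variables that differ by a translation determined by the label. This changes none of the quantities below.

We say that $A$ has *finite entropy* if it has a conditional density $f(\cdot\mid T_A)$ with $\mathbb E|\log f(A\mid T_A)|<\infty$. Then $h(A)=-\mathbb E\log f(A\mid T_A)=h(-A)$.

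For arbitrary labelled variables, with or without densities, define
$$\nu(W\mid C)=I(W;W+C)\in[0,\infty].$$
We repeatedly use the following fact: if $W$ is a function of a random element $\xi$ independent of $C$, then $I(\xi;W+C)=\nu(W\mid C)$.

**Lemma 4.**

- (a) $\nu(W\mid C+C')\le\nu(W\mid C)$.
- (b) $\nu(W+W'\mid C)=\nu(W\mid C)+\nu(W'\mid W+C)\le\nu(W\mid C)+\nu(W'\mid C)$.
- (c) $\nu(W\mid C)\le\nu(W\mid B)+\nu(\pm B\mid C)$, for either sign.
- (d) Enlarging the label of $W$ does not increase $\nu(W\mid C)$.
- (e) Suppose $C$ has finite entropy. Then $\nu(W\mid C)<\infty$ if and only if $W+C$ has finite entropy, and in that case $\nu(W\mid C)=h(W+C)-h(C)$.

*Proof.* Part (a) is data processing. Part (b) is the chain rule for $I(W,W';W+W'+C)$, followed by (a).

For (c) with the plus sign, (b) and (a) give
$$\nu(W\mid C)\le\nu(W+B\mid C)=\nu(B\mid C)+\nu(W\mid B+C)\le\nu(B\mid C)+\nu(W\mid B).$$
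For the minus sign, write $W+C=(W+B)+(C-B)$. Then
$$I(W;W+C)\le I(W;W+B)+I(W;C-B\mid W+B),$$
and the last term is at most $I(W,B;C-B)=\nu(-B\mid C)$.

For (d), if $T$ is the additional label, then
$$I(W;W+C\mid T)\le I(W,T;W+C)=\nu(W\mid C).$$

For (e), let $f$ and $g$ be the conditional densities of $C$ and $W+C$. Then
$$\nu(W\mid C)=\mathbb E[\log f(C)-\log g(W+C)].$$
The integrand is an information density, so its negative part is integrable. Since $\log f(C)$ is integrable, the claim follows. ∎

In (e), if $\nu(W\mid C)=\infty$ then $h(W+C)=+\infty$. Parts (b) and (c) are forms of the Kaimanovich–Vershik inequality [7] and the Ruzsa triangle inequality; see [10].

For $A,B,C$ of finite entropy, (c) gives
$$h(A-C)+h(B)\le h(A\pm B)+h(C\pm B) \tag{3}$$
for all four choices of signs. Define $d(A,B)$ as before, so that
$$2d(A,-B)=\nu(A\mid B)+\nu(B\mid A),$$
and put $\delta(A,B)=\min\{d(A,B),d(A,-B)\}$. Then (3) gives, for both signs,
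$$d(A,\pm C)\le\delta(A,B)+\delta(B,C). \tag{4}$$
In particular, $\delta$ satisfies the triangle inequality.

### Meets

The *meet* $A\wedge B$ is the variable $A$ with the label $(T_A,T_B,A-B)$.

Suppose $d(A,B)<\infty$. Given $T_A,T_B$, let $f,g,k$ be the densities of $A$, $B$, $A-B$. The density of $A$ given also $A-B=z$ is $f(x)g(x-z)/k(z)$. Hence $A\wedge B$ has finite entropy, and
$$h(A\wedge B)=h(A)+h(B)-h(A-B). \tag{5}$$

An iterated meet $A_1\wedge\dots\wedge A_n$ is $A_1$, labelled by all the original labels and all the differences $A_i-A_j$. Given this label, the $A_i$ are translates of each other. So the meet is commutative and associative.

**Lemma 5.** Let $c=d(A,-B)<\infty$, and put $U=A+B$ and $V=A\wedge(-B)$. Then
$$\delta(A,U)\le2c,\qquad\delta(A,V)\le2c, \tag{6}$$
and
$$d(U,-U)+d(V,V)\le2c. \tag{7}$$

Inequality (7) is an instance of the fibring inequality [5, 3].

*Proof.* Put $u=h(U)-h(A)$ and $v=h(U)-h(B)$. Then $u,v\ge0$ and $u+v=2c$. By (5), $h(V)=h(A)-v$.

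By Lemma 4(a), $h(U+A)\le h(U)+v$, so $d(U,-A)\le v+u/2$. The variable $V$ is $-B$ with an enlarged label, so Lemma 4(d) gives $h(V-A)\le h(-B-A)=h(U)$. Thus $d(V,A)\le u+v/2$. This proves (6). By (4), both distances in (7) are finite.

Take independent copies $A_1,A_2,B_1,B_2$, and let $S$ be their sum. Then
$$
\begin{aligned}
2h(U)&=h(A_1+B_2)+h(A_2+B_1)\\
&=h(S)+h(A_1+B_2\mid S)\\
&\ge h(S)+h(A_1+B_2\mid A_1+B_1,\,A_2+B_2)\\
&=h(S)+h(A_1-A_2\mid A_1+B_1,\,A_2+B_2)\\
&=h(U+U)+h(V-V).
\end{aligned}
$$
The second line is (5), and the third holds because conditioning reduces entropy. Subtracting $h(U)+h(V)=h(A)+h(B)$ gives (7). ∎

By (4), (6) and induction, all labelled variables built from $X$ and $Y$ by negations, sums and meets have finite entropy and finite mutual distances. We use this without further comment.

## 3. Proof of Theorem 1

### A numerical lemma

**Lemma 6.** Let $D$ be a real number, and let $F$ be a real function on $\mathbb Z_{\ge0}^2\setminus\{(0,0)\}$. Assume:

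1. $F(1,0)+F(0,1)=0$ and $F(1,1)=\rho$.
2. The increments $F(i+1,j)-F(i,j)$ and $F(i,j+1)-F(i,j)$ are nonnegative, and each is nonincreasing in both $i$ and $j$.
3. $D\le F(i+1,j)+F(i,j+1)-F(i,j)$ for all $(i,j)\neq(0,0)$.

Then $D\le F(2,2)+(2e-5)\rho$.

*Proof.* Replacing $F(i,j)$ by $\frac12(F(i,j)+F(j,i))$ preserves the hypotheses and the value $F(2,2)$. So assume that $F$ is symmetric. Then $F(1,0)=0$.

For $k\ge1$, put $s_k=F(k,k)$ and $\varepsilon_k=F(k,k)-F(k,k-1)$. Hypothesis 2 and symmetry give
$$F(k,0)\le s_k-k\varepsilon_k,\qquad F(k,1)\le s_k-(k-1)\varepsilon_k, \tag{8}$$
and
$$s_{k+1}-s_k\le\varepsilon_k+\varepsilon_{k+1}. \tag{9}$$
Also $0\le\varepsilon_k\le\rho$, and $0\le F(k,j)\le2k\rho$ for $j\le k$.

*The weights.* Set
$$T_1=1,\qquad T_k=2\int_0^1t^{k-1}(1-t)e^{1-t}\,dt\quad(k\ge2),\qquad w_k=T_k-T_{k+1}.$$
Then $\sum_{k\ge1}w_k=1$. Direct integration gives $T_2=6-2e$ and $T_3=22-8e$. Therefore
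$$w_1=2e-5=0.436\ldots,\qquad w_2=6e-16=0.309\ldots$$
For $k\ge2$ we have $w_k=2\int_0^1t^{k-1}(1-t)^2e^{1-t}dt$. So the whole sequence $(w_k)$ is positive and decreasing. Moreover $w_k=O(k^{-3})$ and $T_k=O(k^{-2})$, so all the series below converge absolutely.

For $k\ge3$, integrate the identity
$$\frac{d}{dt}\big[t^{k-1}(1-t)^2e^{1-t}\big]=t^{k-2}(1-t)e^{1-t}\big[(k-1)-(k+2)t+t^2\big]$$
over $[0,1]$. This gives $(k-1)T_{k-1}-(k+2)T_k+T_{k+1}=0$. Together with the explicit values above, we obtain
$$2w_1-w_2=T_2,\qquad kw_{k-1}-w_k=T_{k-1}+T_k\quad(k\ge3). \tag{10}$$

*Averaging.* Average hypothesis 3 at the points $(k,0)$ with the weights $w_k$, and then apply (8):
$$
\begin{aligned}
D&\le w_1\rho+\sum_{k\ge2}\big[w_kF(k,1)+(w_{k-1}-w_k)F(k,0)\big]\\
&\le w_1\rho+\sum_{k\ge2}w_{k-1}s_k-\sum_{k\ge2}(kw_{k-1}-w_k)\varepsilon_k.
\end{aligned}
$$
By summation by parts and (9),
$$
\sum_{k\ge2}w_{k-1}s_k=s_2+\sum_{k\ge2}T_k(s_{k+1}-s_k)
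\le s_2+T_2\varepsilon_2+\sum_{k\ge3}(T_{k-1}+T_k)\varepsilon_k.
$$
By (10), all terms containing an $\varepsilon_k$ cancel. This leaves $D\le w_1\rho+s_2$. ∎

### Two applications of the lemma

Put $m=\frac12(h(X)+h(Y))$ and $D=d(X,Y)=h(X-Y)-m$. For $(i,j)\ne(0,0)$, let

- $S_{ij}$ be the sum of $i$ copies of $X$ and $j$ copies of $Y$;
- $M_{ij}$ be the meet of $i$ copies of $X$ and $j$ copies of $-Y$.

Define
$$P(i,j)=h(S_{ij})-m,\qquad Q(i,j)=m-h(M_{ij}).$$
Both satisfy hypothesis 1 of Lemma 6; for $Q(1,1)$, use (5).

The increments of $P$ are $\nu(X\mid S_{ij})$ and $\nu(Y\mid S_{ij})$. They satisfy hypothesis 2 by Lemma 4(a). By (3),
$$P(i+1,j)+P(i,j+1)-P(i,j)=h(X+S_{ij})+h(Y+S_{ij})-h(S_{ij})-m\ge D.$$

By (5), the increments of $Q$ are
$$h(M_{ij}-X)-h(X)=\nu(M_{ij}\mid-X),\qquad h(M_{ij}+Y)-h(Y)=\nu(M_{ij}\mid Y).$$
Increasing $i$ or $j$ enlarges the label of $M_{ij}$, so hypothesis 2 follows from Lemma 4(d). By (3) again,
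$$Q(i+1,j)+Q(i,j+1)-Q(i,j)=h(X-M_{ij})+h(Y+M_{ij})-h(M_{ij})-m\ge D.$$

Thus Lemma 6 applies to both functions, and
$$2D\le P(2,2)+Q(2,2)+2(2e-5)\rho. \tag{11}$$

Let $U=X+Y$ and $V=X\wedge(-Y)$, so that $h(U)=m+\rho$ and $h(V)=m-\rho$. Since $S_{22}=U+U$ and $M_{22}=V\wedge V$,
$$P(2,2)=\rho+d(U,-U),\qquad Q(2,2)=\rho+d(V,V).$$
By (7), their sum is at most $4\rho$. Hence (11) gives $D\le(2e-3)\rho$, and
$$h(X-Y)-h(X+Y)=D-\rho\le(e-2)(\alpha+\beta).$$

The other two forms of Theorem 1 follow on replacing $Y$ by $-Y$. They are trivial when their right-hand sides are infinite. ∎

## 4. Proof of Theorem 2

Write $\Delta=h(X-Y)-h(X+Y)$. Exchanging $X$ and $Y$ if necessary, assume $\alpha\le\beta$.

By Lemma 4(b), $h(X+Y^{[k]})\le h(X+Y)+(k-1)\alpha$. So (3), with middle variable $Y^{[k]}$, gives
$$\Delta\le(k-1)\alpha+h(Y^{[k+1]})-h(Y^{[k]}).$$
Sum this over $k=1,\dots,n$. The entropy differences telescope, and
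$$h(Y^{[n+1]})-h(Y)\le h(X+Y^{[n+1]})-h(Y)\le\beta+n\alpha.$$
Therefore
$$\Delta\le\frac{n+1}{2}\,\alpha+\frac\beta n\qquad\text{for every integer }n\ge1. \tag{12}$$

If $\alpha=0$, letting $n\to\infty$ gives $\Delta\le0$, as required. Otherwise take $n=\lceil\sqrt{2\beta/\alpha}\,\rceil$ to obtain
$$\Delta\le\sqrt{2\alpha\beta}+\alpha. \tag{13}$$

Put $r=\sqrt{\beta/\alpha}\ge1$. It remains to show $\Delta/\alpha\le\sqrt3\,r$.

- If $1\le r\le\sqrt3$, use Theorem 1 and $e-2<\frac34$ to get $\Delta/\alpha\le\frac34(1+r^2)\le\sqrt3\,r$.
- If $\sqrt3\le r\le2\sqrt3$, use (12) with $n=3$ to get $\Delta/\alpha\le2+r^2/3\le\sqrt3\,r$.
- If $r\ge2\sqrt3$, use (13) to get $\Delta/\alpha\le\sqrt2\,r+1\le\sqrt3\,r$. ∎

**Remark.** The geometric mean cannot be replaced by a constant multiple of $\min(\alpha,\beta)$. On $\mathbb Z$, let $\mathbb P(X=k)=2^{-k-1}$ for $k\ge0$, and let $Y$ be Bernoulli$(p)$. Then
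$$\alpha\le p\,D_{\mathrm{KL}}(X+1\,\|\,X)=p\log2.$$
On the other hand, with $h_{\rm b}$ the binary entropy function,
$$\alpha+\Delta=I(Y;X-Y)\ge I(Y;\mathbf 1_{\{X-Y=-1\}})=h_{\rm b}(p/2)-p\log2.$$
So $\Delta/\alpha\to\infty$ as $p\to0$.

## 5. Proof of Theorem 3

For the lower bound, take $X,Y$ standard Gaussian on $\mathbb R$. Then $\alpha+\beta=\log2$, and
$$h(aX+bY)-h(X+Y)=\tfrac12\log\frac{a^2+b^2}{2}\ge\big(\log_2M-\tfrac12\big)\log2.$$

For the upper bound, we first find a labelled variable near $X$ and $Y$ whose iterated sums gain at most about $\rho$ in entropy at each of many successive doublings.

**Lemma 7.** For every integer $J\ge0$ there is a labelled variable $Z$ of finite entropy such that
$$h(Z^{[2^{j+1}]})-h(Z^{[2^j]})\le(1+2^{j-J-1})\rho\qquad(0\le j\le J), \tag{14}$$
and the four distances $d(X,\pm Z)$, $d(Y,\pm Z)$ are at most
$$R=(J+1)2^{J+4}\rho.$$

*Proof.* Put $\eta=2^{-J-2}\rho$. We maintain a pair $(A,B)$ with *cost* $c=d(A,-B)\le\rho$, starting from $(X,Y)$. Given the pair, define
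$$U_0=A+B,\quad V_0=A\wedge(-B),\qquad U_{j+1}=U_j+U_j,\quad V_{j+1}=U_j\wedge(-U_j).$$
Write $c_j=d(U_j,-U_j)=h(U_{j+1})-h(U_j)$ and $c_{-1}=c$. By (7),
$$c_j+d(V_j,V_j)\le2c_{j-1}\qquad(j\ge0).$$
Suppose $j\le J$ and $d(V_i,V_i)\ge c-\eta$ for all $i\le j$. Then induction gives
$$c_j\le c+(2^{j+1}-1)\eta\le(1+2^{j-J-1})\rho\le\tfrac32\rho. \tag{15}$$

If $d(V_j,V_j)\ge c-\eta$ for all $j\le J$, stop and put $Z=U_0$. Then (14) follows from (15).

Otherwise, take the first $j\le J$ for which this fails, and restart with the pair $(V_j,-V_j)$. Its cost is $d(V_j,V_j)<c-\eta$. Costs are nonnegative, so there are at most $2^{J+2}$ restarts, and there are none if $\rho=0$.

In a restart, the first member of the pair moves along the path $A,U_0,\dots,U_{j-1},V_j$. This path has at most $J+1$ steps. By (6) and (15), each step has $\delta$-length at most $3\rho$. The final step from $A$ to $Z$ has length at most $2\rho$. Hence
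$$\delta(X,Z)\le3(J+1)2^{J+2}\rho+2\rho.$$
Since $\delta(X,Y)\le\rho$, (4) bounds all four distances by $\delta(X,Z)+2\rho\le R$. ∎

Fix an integer $\ell\ge1$, and set
$$q=2^\ell,\qquad J=2\ell+2,\qquad N=2^J=4q^2.$$
Let $Z$ be given by Lemma 7, and let $Z_0,Z_1,Z_2,Z_3$ be independent copies of it. An expression such as $rZ_1$ denotes an integer multiple of that single copy.

**Step 1: two consequences of (14).** Summing (14) over $j$ gives
$$\nu(Z^{[N]}\mid Z)\le h(Z^{[2N]})-h(Z)\le(J+2)\rho. \tag{16}$$
The increments $\nu(Z\mid Z^{[n]})=h(Z^{[n+1]})-h(Z^{[n]})$ are nonincreasing in $n$. By (14), their sum over $q/2\le n<q$ is at most $\frac32\rho$. Hence
$$\nu(Z\mid Z^{[q]})\le3\rho/q. \tag{17}$$

**Step 2: the cost of one digit.** Let $0\le r,s<q$ be integers, and put $W=rZ_1+sZ_2+qZ_0$. We claim that
$$\nu(W\mid-Z)\le(2\ell+13)\rho. \tag{18}$$

Write $W=W_1+\dots+W_t$, where $t=r+s+q\le3q$ and each $W_i$ is one of $Z_0,Z_1,Z_2$. Let $C_1,\dots,C_t$ be fresh independent copies of $Z^{[q]}$. Put $O_i=W_i+C_i$ and $\xi=(Z_0,Z_1,Z_2)$. Since $tq\le N$, Lemma 4(a), data processing and the chain rule give
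$$
\begin{aligned}
\nu(W\mid Z^{[N]})&\le I(\xi;O_1,\dots,O_t)\\
&\le\sum_{i=1}^tI(\xi,O_1,\dots,O_{i-1};O_i)\\
&=t\,\nu(Z\mid Z^{[q]})\le9\rho,
\end{aligned}
$$
where the last step uses (17). By Lemma 4(c) and (16),
$$\nu(W\mid-Z)\le\nu(W\mid Z^{[N]})+\nu(-Z^{[N]}\mid-Z)\le(J+11)\rho.$$
This is (18).

**Step 3: expansion in base $q$.** For integers $u,v\ge0$, put
$$\lambda(u,v)=\nu(uZ_1+vZ_2\mid-Z).$$
Then $\lambda(0,0)=0$. Write $u=qu'+r$ and $v=qv'+s$ with $0\le r,s<q$, and set
$$E=u'Z_1+v'Z_2-Z_0,\qquad E'=rZ_1+sZ_2+qZ_0-Z_3.$$
Then $uZ_1+vZ_2-Z_3=qE+E'$. Data processing and (18) give
$$
\begin{aligned}
\lambda(u,v)&\le I(Z_1,Z_2;E)+I(Z_1,Z_2;E'\mid E)\\
&\le\lambda(u',v')+I(Z_0,Z_1,Z_2;E')\\
&\le\lambda(u',v')+(2\ell+13)\rho.
\end{aligned}
$$
Put $L=\log_2M$. Both $|a|$ and $|b|$ have at most $1+L/\ell$ digits in base $q$. Therefore
$$\lambda(|a|,|b|)\le(1+L/\ell)(2\ell+13)\rho. \tag{19}$$

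**Step 4: return to $X$ and $Y$.** Let $B=|a|Z_1+|b|Z_2$. For suitable signs,
$$aX+bY+B=|a|(\pm X+Z_1)+|b|(\pm Y+Z_2).$$
By data processing and independence,
$$\nu(aX+bY\mid B)\le\nu(\pm X\mid Z)+\nu(\pm Y\mid Z)\le4R.$$
Two applications of Lemma 4(c) now give
$$\nu(aX+bY\mid X)\le4R+\nu(B\mid-Z)+\nu(Z\mid X)\le\lambda(|a|,|b|)+6R.$$

Let $X'$ be an independent copy of $X$. Then
$$h(aX+bY)\le h(aX+bY+X')=h(X)+\nu(aX+bY\mid X).$$
Since $h(X)\le h(X+Y)$, (19) yields, for every $\ell\ge1$,
$$h(aX+bY)-h(X+Y)\le\Big[2L+\frac{13L}{\ell}+2\ell+13+384(2\ell+3)4^\ell\Big]\rho.$$

Choose $\ell=\max\{1,\lfloor\frac14\log_2L\rfloor\}$, so that $4^\ell\le\max\{4,\sqrt L\}$. The bracket is then $2L+O(L/\log\log M)$, uniformly for $M\ge3$. Since $2\rho=\alpha+\beta$, Theorem 3 follows. ∎

## 6. What remains open

The leading constant in Theorem 3 is optimal. I do not claim optimality in Theorems 1 and 2, and they do not improve the constant 2 known for identically distributed variables.

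For i.i.d. Bernoulli$(1/20)$ variables on $\mathbb Z$, one computes $d(X,Y)=0.1812\ldots$ and $d(X,-Y)=0.1326\ldots$. So the optimal sum–difference constant lies between $1.36$ and $2e-3$.

As $\beta/\alpha\to\infty$, Section 4 shows that the largest possible value of $(h(X-Y)-h(X+Y))/\alpha$ grows at least like $\log(\beta/\alpha)$ and at most like $\sqrt{\beta/\alpha}$. I do not know its true order.
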